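\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath}
\def\ga{\mathfrak a}\def\gb{\mathfrak b}\def\gm{\mathfrak m}\def\gn{\mathfrak n}
\def\gp{\mathfrak p}\def\gr{\mathfrak r}\def\gs{\mathfrak s}\def\gv{\mathfrak v}
\def\gw{\mathfrak w}\def\gz{\mathfrak z}
\def\R{\mathbb R}\def\C{\mathbb C}\def\H{\mathbb H}\def\F{\mathbb F}\def\E{\mathbb E}
\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cH{\mathcal H}\def\cK{\mathcal K}
\def\cP{\mathcal P}\def\cT{\mathcal T}\def\cX{\mathcal X}
\def\la{\langle}\def\ra{\rangle}\def\tr{\mathop{\rm tr}}\def\Ind{\mathop{\rm Ind}\nolimits}
\def\pf{\noindent{\bf Proof.} }\def\qed{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

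\title{Limits of Commutative Nilmanifolds:\\ Classification of the Admissible Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $(G,K)=\varinjlim\,(N_n\rtimes K_n,K_n)$ be the limit of one of the infinite series of commutative nilmanifolds in the lists of Vinberg and Yakimova. We classify the irreducible unitary representations of $G$ that are admissible in the sense of Olshanski, and in particular the positive definite spherical functions. No bound is imposed on $\dim[\gn_n,\gn_n]$. The main result is a little group theorem in which Gaussian measures take the place of orbits and the stabilizers are compact. When the derived algebra is infinite dimensional, the central parameter must be of trace class and infinitely many integer parameters appear. For the free $2$--step nilpotent group the spherical functions are explicit infinite products of quotients of determinants.
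\end{abstract}

\section{Introduction}

A commutative nilmanifold is a space $G_n/K_n$ where $G_n=N_n\rtimes K_n$, the Lie group $N_n$ is simply connected and nilpotent, $K_n$ is compact, and $L^2(G_n/K_n)$ is multiplicity free. Then $N_n$ has step at most $2$ \cite{BJR}. The building blocks were listed by Vinberg \cite V and Yakimova \cite Y; see \cite{W1}. Many of them come in infinite series, and each series has a direct limit $(G,K)$. In Olshanski's theory \cite{O2}, harmonic analysis on $G/K$ starts from two problems.
\medskip

1. Find the irreducible unitary representations of $G$ with a $K$--fixed vector.

2. Find all irreducible admissible representations of $G$. These are the ones whose restriction to the infinite dimensional factors of $K$ is a sum of tensor representations.
\medskip

\noindent The second problem contains the first. The first gives the spectrum of $G/K$, for every continuous $K$--biinvariant positive definite function is a unique integral of the corresponding spherical functions \cite R.

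Wolf \cite{W2} constructed multiplicity free representations on limits of the spaces $L^2(G_n/K_n)$ when $\dim[\gn_n,\gn_n]$ is bounded, and noted that the remaining series call for a different method. Faraut \cite{F1,F2} treated Problem 1 for Heisenberg groups built on spaces of complex matrices; for $\C^\infty$ see also \cite{CDMR}. For abelian $N$, Problem 1 was studied by Pickrell \cite P, Olshanski and Vershik \cite{OV}, Kallenberg \cite K, and R\"osler and Voit \cite{RV}. Olshanski \cite{O1} solved Problem 2 for motion groups of finite rank, and in infinite rank Pickrell \cite P reduced it to a question on cocycles. For reductive groups see \cite{O2,Nes}. When the derived algebra is unbounded, the finite dimensional spherical functions are known \cite{Fi,BR}, but we know of no earlier solution of either problem.

We solve both problems for all the infinite series in the tables of \cite[\S\S5, 9]{W2}, including those with unbounded derived algebra. The main results are Theorems \ref{main}, \ref{bounded} and \ref{unbounded}. As an example, let $N$ be the free $2$--step group of pairs $(v,z)$, with $v\in\R^\infty$ and $z$ skew--symmetric, and let $K=O(\infty)$. Its positive definite spherical functions are exactly
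$$
e^{-b|v|^2}\prod_j\frac{\det(1-a_jz-\frac12a_jvv^t)^{k_j}}{\det(1-a_jz+\frac12a_jvv^t)^{k_j+d_j}},\qquad \sum_ja_j(k_j+d_j)<\infty,
$$
where $b\ge0$, the $a_j$ are distinct and positive, and $d_j\ge1$, $k_j\ge0$ are integers.

Section \ref{s2} describes the direct systems. Section \ref{s3} proves a theorem of Stone--von Neumann type, which replaces the study of cocycles. Section \ref{s4} determines the ergodic measures that we need. The representations are constructed in Section \ref{s5}, their intertwining operators are found in Section \ref{s6}, and Section \ref{s7} shows that there are no others. Sections \ref{s8} and \ref{s9} make the lists explicit for bounded and unbounded derived algebra.

Several tools are borrowed. The ergodic method is that of \cite{OV}. Gaussian models with a compact group of symmetries, and the use of the lowest $K$--type, go back to \cite{O2,P}. Making Weyl operators commute by tensoring with a vacuum is the Husimi construction of quantum optics; see \cite H.

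We treat only the standard embeddings of the classical groups. Diagonal embeddings, and abelian direct factors of tensor degree greater than $2$, are not covered.

\section{Classical Direct Systems}\label{s2}

Fix $A=\F_1\oplus\dots\oplus\F_r$, where each $\F_i$ is $\R$, $\C$ or $\H$. An {\sl $A$--space} is a separable real Hilbert space with a right action of $A$ in which $\bar a$ is adjoint to $a$. Let $V_n=A^n$, with $A$--basis $e_1,\dots,e_n$. Put $V=\bigcup V_n$, with completion $\overline V$. Let $U_n=\prod U(n;\F_i)$ and $U=\bigcup U_n$, and let $U^m\subset U$ be the pointwise stabilizer of $V_m$. The shift $S:e_k\mapsto e_{k+1}$ agrees on each $V_n$ with an element of $U$, so it acts on every vector of a $U$--module that is fixed by some $U^n$.

Consider real tensor products $W^{\otimes d}\otimes E$, where $W$ is an $A$--space, $d=1,2$, and $E$ is a finite dimensional euclidean space. A map between them is {\sl natural} if it is a linear combination of composites of the action of $A$ on a factor, the flip, and linear maps of the spaces $E$. Such a map makes sense for all $W$ and commutes with $A$--linear maps. By the first fundamental theorem of invariant theory, every $U$--map $V^{\otimes d}\otimes E'\to V^{\otimes d}\otimes E$ is natural, and every bounded $U$--invariant bilinear form on $V^{\otimes d}\otimes E$ is given by a natural map. (The other invariant forms involve traces and are unbounded.) The basis $\{e_k\}$ splits these spaces into {\sl positions}, indexed by $k$ if $d=1$ and by unordered pairs $\{k,l\}$ if $d=2$. Thus
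\begin{equation}\label{pos}
\text{distinct positions are orthogonal for every bounded invariant bilinear form.}
\end{equation}
A natural map of degree $2$ is determined by its restriction to position $\{1,2\}$.

\begin{definition}\label{class}{\rm
Let $L$ be a compact Lie group acting orthogonally on $E$, and put $K=L\times U$. A {\bf quadratic module} is a $K$--module $\gn=\gn^0\oplus\gn^1\oplus\gn^2$ of the following form. The space $\gn^0$ is a finite dimensional euclidean $L$--module. For $d=1,2$ we are given a natural orthogonal projection $\varpi_d$ that commutes with $L$, and we put $\gn^d(W)=\varpi_d(W^{\otimes d}\otimes E)$. Then $\gn^1=\gn^1(V)$, and $\gn^2$ is a $K$--submodule of $\gn^2(V)$ that contains all positions $\{k,l\}$ with $k\ne l$.

A {\bf classical system} is a quadratic module with a $K$--equivariant Lie bracket of step at most $2$ such that $[\gn^i,\gn^j]=0$ for $i\ne j$, and such that the bracket on $\gn^2$ is bounded with values in $\gn^0$.}\hfill$\diamondsuit$
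\end{definition}

The closure of $\gn^2$ is $\gn^2(\overline V)$. Let $N$ be $\gn$ with the product $x+x'+\frac12[x,x']$, and let $G=N\rtimes K$. It is the limit of the groups $G_n=N_n\rtimes(L\times U_n)$, where $\gn_n$ consists of the $U^n$--fixed vectors.

By inspection, every infinite series in the tables of \cite[\S\S5, 9]{W2} is a classical system. The factors of $K_n$ that do not grow form $L$. Modules such as $\C^2\otimes\C^\infty$ go into $\gn^1$, and modules such as $S^2\C^\infty$, $\C^\infty\otimes\C^\infty$ and $\mathfrak{su}(\infty)$ go into $\gn^2$. The series with $[\gn^1,\gn^1]\not\subset\gn^0$ are those of Table \ref{table} below. Where the tables have $SO$, $SU$ or $S(U\times U)$ in a growing index, we take the full orthogonal or unitary groups. This does not change the orbits on $\gn$ or the spherical functions, since a determinant can be corrected in an unused coordinate. From now on we use only Definition \ref{class}.

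Let $\gz^0$ be the intersection of $\gn^0$ with the center, and $\gv^0$ its orthogonal complement in $\gn^0$. Put
$$
\gv=\gv^0\oplus\gn^1,\qquad \gw=\gz^0\oplus\gn^2,\qquad \gn^+=\gn^1\oplus\gn^2 .
$$
We write $x=v+w$ with $v\in\gv$ and $w\in\gw$. Subscripts $0,1,2,+$ denote components. The center is graded, so $[\gn,\gn]\subset\gz^0\oplus\gb$, where $\gb\subset\gn^2$ is the central subspace spanned by the $[v,v']_2$. The map $v_1\otimes v_1'\mapsto[v_1,v_1']_2$ is natural.

In a unitary representation of $U$, let $P_m$ be the projection on the $U^m$--fixed vectors. The representation is {\sl tame} if $P_m\to1$ strongly. A separable unitary representation of $G$, continuous on each $G_n$, is {\sl admissible} if it is tame on $U$. We use the theorem of Kirillov and Olshanski (\cite{O1}; see \cite N): a tame representation is a direct sum of irreducible subrepresentations of the $\overline V_\C^{\otimes d}$, and different tensor powers are disjoint. So a tame representation is graded by the {\sl degree} $d$, and degrees add in tensor products. On $\overline V_\C^{\otimes d}$ the range of $P_m$ is $(V_m)_\C^{\otimes d}$.

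For a given $m$, let $k_\theta\in U_{2m}$ be the rotation with $k_\theta e_i=e_i\cos\theta+e_{m+i}\sin\theta$ for $i\le m$. If $\psi=P_m\psi$ has degree $d$, then $k_\theta\psi$ is a trigonometric polynomial in $\theta$ of degree at most $d$, and
\begin{equation}\label{cos}
P_mk_\theta\psi=(\cos\theta)^d\psi .
\end{equation}

\section{Weyl Representations with Tame Symmetry}\label{s3}

A unitary representation of a real vector space $\ga$ of countable dimension has a spectral measure on the algebraic dual $\ga^*$. We write the representation as $x\mapsto e^{iZ(x)}$, and write $f(Z)$ for the operator given by a Borel function $f$. For motion groups the next lemma is due to Pickrell \cite P.

\begin{lemma}\label{inv}
Let $\ga$ be a $U$--module of countable dimension in which each vector is fixed by some $U^n$. Let $\pi$ be a representation of $\ga\rtimes U$ that is tame on $U$. If $\psi=P_m\psi$ is a unit vector of degree $d$, then its spectral measure $\mu_\psi$ is equivalent to the $U$--invariant measure with Fourier transform $\la\pi(S^mx)\psi,\psi\ra$. Hence the spectral measure of $\pi$ has the null sets of a $U$--invariant probability measure.
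\end{lemma}

\pf Write $k_\theta\psi=\sum e^{ij\theta}\psi_j$. The measure $\lambda=\sum\mu_{\psi_j}$ is $k_\theta$--invariant. At almost every point, the density of $\mu_{k_\theta\psi}$ with respect to $\lambda$ is a trigonometric polynomial in $\theta$ with mean $1$. By Fubini's theorem $\mu_{k_\theta\psi}\sim\lambda$ for some $\theta$, and then for all $\theta$ by invariance. So $\mu_\psi\sim\mu_{S^m\psi}$, since $S^m\psi=k_{\pi/2}\psi$. The map $Z\mapsto Z\circ S^m$ carries $\mu_{S^m\psi}$ to $\mu_\psi$, and it carries $\mu_\psi$ to the stated measure. That measure is invariant because $U^m$ fixes $\psi$. Finally, take a convex combination over a countable total set of such $\psi$. \qed

Let $\beta$ be a bounded skew form on a real Hilbert space. A {\sl $\beta$--representation} is a strongly continuous family of unitary operators with $W(x)W(x')=e^{i\beta(x,x')/2}W(x+x')$. A bounded quadratic form $Q\ge0$ {\sl dominates} $\beta$ if $\beta(x,x')^2\le4Q(x)Q(x')$. This holds exactly when there is a $\beta$--representation $W_Q$ with a cyclic vector $\Omega$ such that
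$$\la W_Q(x)\Omega,\Omega\ra=e^{-Q(x)/2}.$$
It is the quasi--free representation \cite{Pe}. Its space $\cF_Q$ is the symmetric Fock space over the complexification, completed for the hermitian form determined by $Q$ and $\frac12\beta$, and $\Omega$ is the vacuum.

For $q_\beta(x)=\frac12\la|\beta|x,x\ra$ we get the Fock representation, which is irreducible and is trivial on $\ker\beta$. We denote its complex conjugate by $\overline W_\beta$. If $W$ is any $\beta$--representation, then $W\otimes\overline W_\beta$ is an ordinary representation of the vector group.

\begin{theorem}\label{svn}
Let $\gp$ be a real Hilbert space with a tame action of $U$ of degrees $1$ and $2$. Let $\beta$ and $Q$ be bounded invariant skew and quadratic forms on $\gp$. Let $B$ be a $\beta$--representation on $\cK\ne0$, covariant under a tame representation of $U$. Suppose that $E(x)=e^{Q(x)/2}B(x)$ satisfies
\begin{equation}\label{markov}
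P_mE(x)P_m=E(P_mx)P_m\qquad\text{for all $m$ and $x$.}
\end{equation}
Then $Q$ dominates $\beta$, and $\cK\cong\cF_Q\otimes\cT$ with $B=W_Q\otimes1$ and $\cT$ a tame $U$--module. Every operator that commutes with $B$ and $U$ acts on the factor $\cT$ alone.
\end{theorem}

\pf Let $d$ be the lowest degree in $\cK$, let $\cK^d$ be the corresponding subspace, and let $F(x)$ be the compression of $E(x)$ to $\cK^d$. We show that $F(x)=1$.

Let $\delta_s$ multiply the degree $j$ part of $\gp$ by $s^j$, and write $t=\cos\theta$. Take $x\in P_m\gp$ and $\psi,\psi'\in P_m\cK^d$. By (\ref{cos}) and (\ref{markov}),
$$\la E(\delta_tx)\psi,\psi'\ra=\la E(k_{-\theta}x)\psi,\psi'\ra=\la E(x)k_\theta\psi,k_\theta\psi'\ra .$$
This is an even trigonometric polynomial, hence a polynomial in $t\in[-1,1]$ of degree at most $2d$. Rescaling $x$, we see that $s\mapsto F(\delta_sx)\psi$ is a polynomial on $\R$ of degree at most $2d$. Let $j$ be the largest degree that occurs as $m,x,\psi$ vary.

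The vector $E(x)\psi$ lies in $P_m\cK$ and has no component of degree less than $d$. So (\ref{cos}) gives
$$\la k_\theta E(x)\psi,E(x)\psi\ra=t^d\|F(x)\psi\|^2+O(t^{d+1}).$$
By the Weyl relations, the left side is $e^\kappa\la F(k_\theta x-x)k_\theta\psi,\psi\ra$, where $\kappa=Q(x,\delta_tx)-\frac i2\beta(x,\delta_tx)$ tends to $0$ with $t$. Replace $x$ by $\delta_sx$. Then
$$\|F(\delta_sx)\psi\|^2=\lim_{t\to0}\,t^{-d}\bigl\la F(\delta_s(k_\theta x-x))k_\theta\psi,\psi\bigr\ra .$$
The right side is a pointwise limit of polynomials in $s$ of degree at most $j$. For suitable $m,x,\psi$ the left side has degree $2j$. Hence $j=0$, and $F(x)=F(0)=1$ for all $x$ by continuity.

Now $\la B(x)\psi,\psi'\ra=e^{-Q(x)/2}\la\psi,\psi'\ra$ on $\cK^d$. So $Q$ dominates $\beta$, and $W_Q(x)\Omega\otimes\psi\mapsto B(x)\psi$ embeds $\cF_Q\otimes\cK^d$ equivariantly in $\cK$. The commutant of $B$ and $U$ preserves $\cK^d$, so it acts on the image through the second factor. The orthogonal complement satisfies the same hypotheses and has larger lowest degree. Repeating the argument exhausts $\cK$. \qed

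\section{Ergodic Measures}\label{s4}

Let $\cH$ be an $A$--space and $\Pi_j\uparrow1$ a sequence of finite rank $A$--linear orthogonal projections. The {\sl Gaussian map} $g:V\to\cH$ is the random $A$--linear map whose matrix entries in orthonormal bases are independent standard Gaussian elements of the $\F_i$, of mean square $1$. It is cylindrical: $\Pi_jge$, or $Dge$ with $D$ Hilbert--Schmidt, is an actual vector. We write $gx$ for $(g^{\otimes d}\otimes1)x$. The space $L^2(g)$ is a Fock space. It is tame, and its degree zero part consists of the constants.

Let $\ga$ be a quadratic module and $\xi\in\ga^2(\cH)$. Define ${:}\la\xi,gx\ra{:}$ as the $L^2$ limit of $\la\xi,\Pi_jgx\ra-\E\la\xi,\Pi_jgx\ra$. Its variance is $O(|\xi|^2|x|^2)$. Write $\xi=\sum\xi_\varepsilon\otimes\varepsilon$ over an orthonormal basis of $E$, and view the $\xi_\varepsilon$ as Hilbert--Schmidt operators on $\cH$. Fix a finite group $A_1$ of unitary elements that spans $A$. Then
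$$T_\xi=\sum_{a\in A_1}\sum_\varepsilon a(\xi_\varepsilon\xi_\varepsilon^*+\xi_\varepsilon^*\xi_\varepsilon)a^{-1}$$
is $A$--linear, positive and of trace class, and $T_{\ell\xi}=T_\xi$ for $\ell\in L$. We call $\xi$ {\sl reduced} if $T_\xi$ is injective. This can always be arranged by shrinking $\cH$, possibly to $0$. In that case we take the $\Pi_j$ to be spectral projections of $T_\xi$. The stabilizer $C_\xi$ of $\xi$ in the $A$--unitary group $U(\cH)$ then preserves the finite dimensional eigenspaces of $T_\xi$, so it is compact.

The next proposition is a form, for several matrices and vectors, of results in \cite{P,OV,K}.

\begin{proposition}\label{erg}
Every $U$--ergodic invariant probability measure on $\ga^*$ is the law of
$$Z(x)=c(x)+\la y,gx_1\ra+{:}\la\xi,gx_2\ra{:}+\Gamma(x_2).$$
Here $c$ is a $U$--invariant linear form, $y\in\ga^1(\overline V)$, $\xi\in\ga^2(\overline V)$, and $\Gamma$ is a centered Gaussian linear form, independent of $g$, with bounded $U$--invariant covariance.
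\end{proposition}

\pf By the reverse martingale theorem, the measure is the limit of the laws of $Z_n(x)=\la z_n,kx\ra$, where $z_n\in\ga_n$ is fixed and $k$ is Haar distributed in $U_n$. Write $z_n=c_n+\sqrt n\,y_n+n\xi_n$. Here $c_n$ is $U_n$--fixed, $y_n$ has degree $1$, and $\xi_n$ has degree $2$ and is orthogonal to the $U_n$--fixed tensors. If $g_n:V_m\to V_n$ is a corner of $g$, then $\sqrt n\,k|_{V_m}$ has the law of $g_n(g_n^*g_n/n)^{-1/2}$, and $g_n^*g_n/n\to1$. So for $x\in\ga_m$ we may assume that
$$Z_n(x)=c_n(x)+\la y_n,gx_1\ra+{:}\la\xi_n,gx_2\ra{:}+o(|y_n||x_1|+|\xi_n||x_2|)$$
in probability.

Let $x$ run over a basis of position $\{1,2\}$. Then $c_n(x)=0$, and the variances of the $\la\xi_n,gx\ra$ add up to at least a fixed positive multiple of $|\xi_n|^2$. On Gaussian polynomials of degree at most $2$ the $L^2$ and $L^4$ norms are equivalent. So the Paley--Zygmund inequality and tightness show that $|\xi_n|$ is bounded. In the same way $|y_n|$ is bounded, and then so is each $c_n(x)$.

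Let $y_{n,\varepsilon}$ be the components of $y_n$, and put $T_n=T_{\xi_n}+\sum a\,y_{n,\varepsilon}y_{n,\varepsilon}^*a^{-1}$. Move $z_n$ in its orbit so that $T_n$ is diagonal with decreasing entries for each $\F_i$. The traces are bounded, so $\|T_n(1-P_j)\|=O(1/j)$ uniformly in $n$. Along a subsequence, therefore, $y_n\to y$ in norm, $\xi_n\to\xi$ weakly and in operator norm, and $c_n\to c$ pointwise. We may also assume that the variance of ${:}\la\xi_n-\xi,gx\ra{:}$ converges, for every $x\in\ga^2$, to $\widetilde Q(x)$. The form $\widetilde Q$ is bounded and invariant.

Fix $x$ and write $\la y,gx_1\ra+{:}\la\xi,gx_2\ra{:}=\la b,\gamma\ra+{:}\la D\gamma,\gamma\ra{:}$, with $\gamma$ a standard real Gaussian vector and $D$ self--adjoint and Hilbert--Schmidt. Define $b_n,D_n$ likewise. Diagonalizing $D$ gives
\begin{equation}\label{det}
\E\,e^{i\la b,\gamma\ra+i{:}\la D\gamma,\gamma\ra{:}}=\exp\bigl(-\tr D^2+\tr f(D)-\tfrac12\la(1-2iD)^{-1}b,b\ra\bigr),
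\end{equation}
where $f(\lambda)=-\frac12\log(1-2i\lambda)-i\lambda+\lambda^2=O(\lambda^3)$. We have $b_n\to b$, and $D_n\to D$ in the Schatten $3$--norm, so the last two terms pass to the limit. By weak convergence $\tr D_n^2\to\tr D^2+\frac12\widetilde Q(x_2)$. Take $\Gamma$ with covariance $\widetilde Q$. \qed

Next we recover $g$ from $Z$. Let $s\ge3$. Let each $\vartheta_i$ be one of the $\xi_\varepsilon$ or $\xi_\varepsilon^*$, let $a_i\in A_1$, and let $e,e'\in\bigcup_ke_kA_1$. The countably many random variables
$$F=\la ge,\vartheta_1a_1\vartheta_2\cdots a_{s-1}\vartheta_s\,ge'\ra$$
are called the {\sl invariants} of $(\xi,g)$.

\begin{lemma}\label{frame}
{\rm(a)} Let $\xi$ and $\xi'$ be reduced. Outside null sets of $g$ and of $g'$, if $(\xi,g)$ and $(\xi',g')$ have the same invariants, then some $A$--unitary $u:\cH\to\cH'$ satisfies $u\xi=\xi'$ and $ug=g'$. In particular, the invariants generate $L^\infty(g)^{C_\xi}$.

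{\rm(b)} Let $Z$ be as in Proposition {\rm\ref{erg}}. Each invariant is the $L^2$ limit of polynomials $F_n$ in variables $Z(x)$, $x\in\ga^2$, and these polynomials do not depend on $c,\xi,\Gamma$. For large $n$ the elements $x$ in $F_n$ occupy distinct positions and satisfy $P_nx=0$.
\end{lemma}

\pf (a) Put $\Phi=T_\xi g$. The vectors $\Phi e_k$ are independent and identically distributed with full support, so they are almost surely dense in $\cH$. Let $D$ be any word, possibly empty, in $A_1$ and the $\xi_\varepsilon,\xi_\varepsilon^*$. Then $\la\Phi e,D\Phi e'\ra$ is a universal linear combination of invariants. Hence $\Phi e\mapsto\Phi'e$ extends to a unitary map $u$ that intertwines corresponding words. So $u\xi=\xi'$ and $T_{\xi'}ug=T_{\xi'}g'$.

(b) For $e,e'$ in different positions, put $Z_\vartheta(e,e')=Z(x)$, where $x=\varpi_2(e\otimes e'\otimes\varepsilon)$ if $\vartheta=\xi_\varepsilon$ and $x=\varpi_2(e'\otimes e\otimes\varepsilon)$ if $\vartheta=\xi_\varepsilon^*$. Then $Z_\vartheta(e,e')=\la ge,\vartheta ge'\ra+\Gamma(x)$. Let $b_i$ be $a_i$ times the central element $(\dim\F_1,\dots,\dim\F_r)$. Let $F_n$ be the average of
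$$Z_{\vartheta_1}(e,e_{k_1}b_1)\,Z_{\vartheta_2}(e_{k_1},e_{k_2}b_2)\cdots Z_{\vartheta_s}(e_{k_{s-1}},e')$$
over $in<k_i\le(i+1)n$. Given $ge$ and $ge'$, each term has conditional mean $F$. By (\ref{pos}), two terms without a common index $k_i$ are conditionally independent. So $\E|F_n-F|^2=O(1/n)$. \qed

We return to the classical system $\gn$. Put $\gm=\gv^0\oplus\gn^1(\cH)$, and let $g$ and the $\Pi_j$ be the identity on $\gv^0$.

\begin{lemma}\label{regress}
Let $g$ and $\Gamma$ be independent, as above. Let $R$ be a random linear form on $\gv$ such that the law of $(g,\Gamma,R)$ is $U$--invariant. Then
$$R(v)=\la y,gv\ra+\Gamma'(v_1).$$
Here $y\in\gm$, and a $U$--invariant quadratic form $Q'$ on $\gn^1$, are $U$--invariant Borel functions of $(g,R)$, jointly independent of $(g,\Gamma)$. Given $(y,Q')$, the form $\Gamma'$ is centered Gaussian with covariance $Q'$ and is independent of $(g,\Gamma)$. For $m\in\Pi_j\gm$ and $x\in\gn^1(V_l)$, almost surely
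\begin{equation}\label{lln}
\la y,m\ra=R(m_0)+\lim_n\frac1nR\bigl((\Pi_jg|_{V_n})^*m_1\bigr),\qquad
Q'(x)=\lim_n\frac1n\sum_{i=1}^n\Gamma'(S^{il}x)^2 .
\end{equation}
\end{lemma}

\pf Decompose the joint law into ergodic components \cite{Bu}. The law of $(g,\Gamma)$ is ergodic, so it is the same in almost every component. In such a component $R|_{\gv^0}$ is constant. Apply Proposition \ref{erg} to $(\Pi_jg,R|_{\gn^1},\Gamma)$. The degree $2$ marginal is Gaussian, while ${:}\la D\gamma,\gamma\ra{:}$ has fourth cumulant $48\tr D^4$. So the quadratic term is absent. Thus $(g,R|_{\gn^1})$ is centered Gaussian and independent of $\Gamma$.

By invariant theory, the regression of $R(v_1)$ on $\Pi_jg$ is $\la y_j,gv_1\ra$ with $y_j\in\gn^1(\Pi_j\cH)$. The $y_j$ are consistent, and they are bounded by Bessel's inequality. So they define $y$, and the residual $\Gamma'$ is Gaussian and independent of $(g,\Gamma)$. The formulas (\ref{lln}) are the strong law of large numbers. \qed

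\section{Construction of the Representations}\label{s5}

Let $c$ be a $U$--invariant linear form on $\gw$, and let $\xi\in\gn^2(\cH)$ be reduced. Put
$$Y(w)=c(w)+{:}\la\xi,gw_2\ra{:},\qquad \omega(m,m')=c([m_0,m_0'])+\la\xi,[m_1,m_1']_2\ra .$$
Thus $\omega$ is a bounded skew form on $\gm$. If it is of trace class, then $\omega(gv,gv')$ is defined and
\begin{equation}\label{split}
Y([x,x'])=\omega(gv,gv')+\beta(x_+,x'_+),
\end{equation}
where $\beta(x,x')=c([x,x'])-\E\,\omega(gx_1,gx_1')$ is a bounded $U$--invariant skew form on $\gn^+$.

\begin{definition}{\rm
A {\bf parameter} is a quadruple $p=(c,\cH,\xi,Q)$ with $c,\cH,\xi$ as above, such that

(i) $\omega$ is of trace class, and

(ii) $Q$ is a bounded $U$--invariant quadratic form on $\gn^+$ that dominates $\beta$ and vanishes on $\gb$.

\noindent Its stabilizer in $L\times U(\cH)$ is denoted $C_p$. An $\omega$--representation $\sigma$ of $\gm$ is {\bf tight} if the spectral measure of $\sigma\otimes\overline W_\omega$ is carried by the Hilbert space $\gm$. A {\bf little representation} is a tight $\omega$--representation together with a continuous unitary representation of $C_p$ on the same space $\cK_\sigma$, such that $h\sigma(m)h^{-1}=\sigma(hm)$. We write $(p,\sigma)\cong(p',\sigma')$ if an element of $L$ and an $A$--unitary map $\cH\to\cH'$ carry $p$ to $p'$ and carry $\sigma$ to a little representation equivalent to $\sigma'$.}\hfill$\diamondsuit$
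\end{definition}

The group $C_p$ is compact because it commutes with $T_\xi$. Sazonov's theorem \cite S says that a positive definite function on a separable Hilbert space is the Fourier transform of a measure on that space if and only if it is continuous for the seminorms $|Dm|$, with $D$ Hilbert--Schmidt. By (i), $\overline W_\omega$ is continuous for these seminorms. So $\sigma$ is tight exactly when it has the same continuity. Each sequence $D\Pi_jgv$ converges almost surely. It follows that for tight $\sigma$ the strong limit
$$\sigma(gv)=\lim_j\sigma(\Pi_jgv)$$
exists on $L^2(g;\cK_\sigma)$. It is continuous in $v$ and satisfies the Weyl relations for $\omega(gv,gv')$.

Let $\cX$ be the space of pairs $\chi=(\ell,g)$, with the product of Haar measure on $L$ and Gaussian measure. On $L^2(\cX;\cF_Q\otimes\cK_\sigma)$, let $x\in N$ act pointwise by
\begin{equation}\label{model}
\pi_\chi(x)=e^{iY(\ell w)}\,W_Q(\ell x_+)\otimes\sigma(g\ell v).
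\end{equation}
Let $(\ell',k)\in K$ send $f$ to $(\ell,g)\mapsto(k\otimes1)f(\ell\ell',gk)$. By (\ref{split}), and since $W_Q=1$ on $\gb$, this is a representation $\widetilde\pi_{p,\sigma}$ of $G$. It is admissible because $L^2(g)$ and $\cF_Q$ are tame.

The group $C_p$ acts on $\cX$ by $(\ell',u)(\ell,g)=(\ell'\ell,ug)$. The action is free off a null set, since each $\Pi_jg$ is almost surely surjective. If $\sigma$ is a little representation, then $C_p$ also acts on $\cF_Q\otimes\cK_\sigma$, and $\pi_{h\chi}(x)=h\pi_\chi(x)h^{-1}$. We define
$$\pi_{p,\sigma}=\text{the restriction of $\widetilde\pi_{p,\sigma}$ to }L^2(\cX;\cF_Q\otimes\cK_\sigma)^{C_p}.$$
Any tight $\sigma$ gives a little representation $\widehat\sigma$ on $L^2(C_p;\cK_\sigma)$, where $(\widehat\sigma(m)f)(h)=\sigma(hm)f(h)$ and $C_p$ acts by right translation. Evaluation at $h=1$ gives
\begin{equation}\label{hat}
\pi_{p,\widehat\sigma}\cong\widetilde\pi_{p,\sigma}.
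\end{equation}
Finally, a tame representation $\tau$ of $U$ is viewed as a representation of $G$ that is trivial on $N\rtimes L$.

\section{Irreducibility and Equivalence}\label{s6}

\begin{proposition}\label{hom}
Let $\sigma,\sigma'$ be little representations for $p,p'$, and let $\tau,\tau'$ be irreducible and tame. Then $\pi_{p,\sigma}\otimes\tau$ and $\pi_{p',\sigma'}\otimes\tau'$ are disjoint unless $p\cong p'$ and $\tau\cong\tau'$. If $p=p'$ and $\tau=\tau'$, their intertwining operators correspond bijectively to those of $\sigma$ and $\sigma'$, acting pointwise.
\end{proposition}

\pf We use twice the following fact. Since $\Omega$ is cyclic for $W_Q$ and $\sigma(g\ell v)$ is unitary,
\begin{equation}\label{cyc}
\text{the functions with values in $\Omega\otimes\cK_\sigma\otimes\cK_\tau$ are cyclic for $N$ in $\widetilde\pi_{p,\sigma}\otimes\tau$.}
\end{equation}
Let $\Theta\ne0$ be an intertwining operator.

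{\sl Step 1: the data $c$ and $\xi$.} For $w\in\gw\cap\gn_m$ put $w^{(n)}=n^{-1}\sum_{i=1}^nS^{im}w$. Its $\gn^2$--component tends to $0$ in norm. So the operator of $w^{(n)}$ tends strongly to multiplication by $e^{ic(\ell w)}$.

Let $F(\chi)$ be an invariant of $(\ell^{-1}\xi,g)$. The elements $x$ that occur in the polynomial $F_n$ of Lemma \ref{frame} commute with each other and with $\gn_n$, by (\ref{pos}). So we can substitute their self--adjoint generators in $F_n$. For fixed $\ell$, in the vector $\Omega$, those generators have the joint law of the $(Y+\Gamma)(\ell x)$, where $\Gamma$ has covariance $Q$. Hence $e^{isF_n}\to e^{isF}$ strongly on the functions in (\ref{cyc}), for all real $s$. Each element of $N$ commutes with $F$, and with $F_n$ for large $n$. So the convergence holds on the whole space.

These limits are formed in the same way in both representations. Thus $\Theta$ intertwines the functions $c(\ell w)$ and $F$ with their primed analogs, and their joint laws are not mutually singular. By Lemma \ref{frame}(a) we may assume that $(c',\cH',\xi')=(c,\cH,\xi)$. Let $C\supset C_p,C_{p'}$ be the stabilizer of $(c,\xi)$ in $L\times U(\cH)$. It is compact. By the same lemma our functions separate its orbits off a null set, so $\Theta$ commutes with $L^\infty(\cX)^C$.

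{\sl Step 2: the lowest degree.} Put $\cE=\Ind_{C_p}^C(\cF_Q\otimes\cK_\sigma)\otimes\cK_\tau$. Sending $f$ to $\chi\mapsto(h\mapsto f(h\chi))$ identifies the space of $\pi_{p,\sigma}\otimes\tau$ with $L^2(\cX;\cE)^C$. The group $G$ acts on all of $L^2(\cX;\cE)$, with $x$ acting by $\pi_{h\chi}(x)$ at $(\chi,h)$. Define $\cE'$ likewise. As $C$ acts freely off a null set, $\Theta$ is given by a unique $C$--equivariant field of operators on $\cX$. That field defines $\widetilde\Theta:L^2(\cX;\cE)\to L^2(\cX;\cE')$. It commutes with $L^\infty(\cX)$ and $C$, and by uniqueness with $G$.

The part of $L^2(\cX;\cE)$ of lowest degree is $L^2(L)\otimes\Ind_{C_p}^C(\Omega\otimes\cK_\sigma)\otimes\cK_\tau$. As in (\ref{cyc}), it is cyclic for $N$ and $L^\infty(\cX)$. So neither $\widetilde\Theta$ nor its adjoint vanishes on the lowest degree part. It follows that $\tau\cong\tau'$. Since $\widetilde\Theta$ commutes with $L$ and $L^\infty(L)$, it acts on that part as $1\otimes J\otimes1$, for a $C$--map $J:\Ind_{C_p}^C\cK_\sigma\to\Ind_{C_{p'}}^C\cK_{\sigma'}$. The map $J$ determines $\Theta$.

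{\sl Step 3: the data $Q$ and $\sigma$.} Compress the operators $f\cdot x$, with $f\in L^\infty(\cX)$ and $x\in N$, to the lowest degree part. We find that for almost all $(\ell,g)$ the map $J$ intertwines multiplication by
$$h=(\ell',u)\longmapsto e^{-Q(\ell'\ell x_+)/2}\,\sigma(hg\ell v)$$
with its primed analog. Multiply these operators for $x$ and $-x$. Then $J$ intertwines the functions of $Q\circ\ell'$ with the same functions of $Q'\circ\ell'$. So $Q'$ is in the $C$--orbit of $Q$, and we may assume $p'=p$. Those functions generate $L^\infty(C_p\backslash C)$. By the imprimitivity theorem, $J$ is induced by a $C_p$--map $J_0:\cK_\sigma\to\cK_{\sigma'}$.

Now $J_0\sigma(gv)=\sigma'(gv)J_0$ almost everywhere. If $g_0:V\to\cH$ is $A$--linear with finitely many nonzero entries, the law of $g+g_0$ is equivalent to that of $g$. So the same identity holds for $g+g_0$, and then for $g_0$ by the Weyl relations. The vectors $g_0v$ are dense in $\gm$, so $J_0$ intertwines $\sigma$ and $\sigma'$. Conversely, each nonzero intertwining operator $J_0$ gives a nonzero $\Theta$. \qed

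\section{Completeness}\label{s7}

Until the proof of Theorem \ref{main} we take $L=1$. Let $\pi$ be an irreducible admissible representation of $N\rtimes U$ on $\cK$.

The subspace $\gz^0$ acts by a character $e^{it}$. Let $\beta_2=t([\cdot,\cdot])$ on $\gn^2$. The operators
$$e^{iZ(w)}=\pi(w)\otimes\overline W_{\beta_2}(w_2),\qquad w\in\gw,$$
commute. By Lemma \ref{inv}, their spectral measure has the null sets of an invariant probability measure $\nu$. Call $f\in L^\infty(\nu)$ a {\sl tail function} if, for every $m$, it is a function of the $Z(w)$ with $w\in\gn^2$ and $P_mw=0$. By (\ref{pos}), $f(Z)$ then commutes with $\pi(N)\otimes1$ and with the irreducible family $1\otimes\overline W_{\beta_2}$. So $f(Z)$ acts on $\cK$ alone and commutes there with $\pi(N)$.

A $U$--invariant function is a tail function, as one sees by shifting cylindrical approximations. It therefore acts by a scalar, and $\nu$ is ergodic. By Proposition \ref{erg}, $\nu$ is the law of
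$$Z=Y+\Gamma,\qquad Y(w)=c(w)+{:}\la\xi,gw_2\ra{:},$$
where we may take $\xi$ reduced, and $\Gamma$ is zero on $\gz^0$. This defines $\gm$ and $\omega$.

\begin{lemma}\label{trace}
$\Gamma$ vanishes on $\gb$, and $\omega$ is of trace class.
\end{lemma}

\pf Let $\omega_n$ be the random skew form $Z([v,v'])$ on $\gn^1(V_n)$. We first bound its trace norm. Apply Lemma \ref{inv} to a vector $\psi\otimes\Omega$. Since $\nu$ is ergodic and $\overline W_{\beta_2}=1$ on $\gb$, we get a $U$--invariant positive definite function $\varphi(x)=\la\pi(S^mx)\psi,\psi\ra$ that agrees on $[\gn,\gn]$ with the Fourier transform of $\nu$. Every $v\in\gn^1$ can be moved by $U$ into $\gn^1(V_{\dim E})$, so $\varphi(v)\to1$ as $|v|\to0$. Let $v$ be Gaussian in $\gn^1(V_n)$ with covariance $s/n$. For some $s>0$ independent of $n$, we then have $|\E_v\varphi(v)|\ge\frac12$.

Consider a plane on which the skew form has norm $\alpha$. The average of the Weyl operators against our Gaussian has eigenvalues $(1-\kappa)^k/(1+\kappa)^{k+1}$, $k\ge0$, where $\kappa=s\alpha/2n$. This follows by integrating the diagonal Fock coefficients $L_k(\alpha|v|^2/2)e^{-\alpha|v|^2/4}$. So the average has norm $(1+\kappa)^{-1}$. Put $\omega_n$ in normal form and disintegrate $\varphi$ over the center. This gives
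$$\tfrac12\le\int\bigl(1+s\|\omega_n\|_1/4n\bigr)^{-1}d\nu .$$
With $M=12/s$ it follows that
\begin{equation}\label{tight}
\nu\{\|\omega_n\|_1\le Mn\}\ge\tfrac14\qquad\text{for all }n.
\end{equation}

Write $\omega_n=Y_n+\Gamma_n$, and suppose that $\Gamma\ne0$ on $\gb$. The covariance of $\Gamma([v,v']_2)$ is given by a natural map, so it is nonzero in position $\{1,2\}$. The blocks of $\Gamma_n$ above the diagonal are therefore independent, identically distributed and nonzero. Hence $\|\Gamma_n\|_2^2\ge\delta n^2$ with probability tending to $1$, for some $\delta>0$. The form $\Gamma_n$ is Gaussian with bounded covariance and is independent of $Y_n$, and $\E\|Y_n\|_2^2=O(n^2)$. So in probability $\la Y_n,\Gamma_n\ra=O(n)$, and $\|\Gamma_n\|_{\rm op}=O(\sqrt n)$ by the usual net argument. Thus $\|\omega_n\|_1\ge\la\omega_n,\Gamma_n\ra/\|\Gamma_n\|_{\rm op}$ is at least of order $n^{3/2}$. This contradicts (\ref{tight}).

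So $\omega_n=Y_n$. Fix $j$ and put $\iota_n=n^{-1/2}(\Pi_jg|_{V_n})^*$. Then $\iota_n^*\iota_n\to1$ on $\Pi_j\cH$. Let $m,m'\in\gn^1(\Pi_j\cH)$, and expand $Y([\iota_nm,\iota_nm'])$ along $g=\Pi_jg+(1-\Pi_j)g$. The second summand is independent of $\iota_n$. The term quadratic in $\Pi_jg$ is $n(\omega(m,m')+o(1))$, the mixed terms are $O(\sqrt n)$, and the rest is $O(1)$, all in probability. Hence $n^{-1}\iota_n^*\omega_n\iota_n$ tends in probability to the restriction of $\omega$ to $\gn^1(\Pi_j\cH)$. By (\ref{tight}) that restriction has trace norm at most $M$, for every $j$. \qed

Now $\beta$ is defined and (\ref{split}) holds. The restriction of $\beta$ to $\gn^2$ is $\beta_2$.

\begin{proposition}\label{embed}
$\pi$ is contained in $\widetilde\pi_{p,\sigma}\otimes\tau$ for some parameter $p$, some tight $\sigma$, and some irreducible tame $\tau$.
\end{proposition}

\pf {\sl Step 1: adjoining $g$.} By Lemma \ref{frame}, every $f\in L^\infty(g)^{C_\xi}$ is a tail function of $Z$. So this algebra acts normally and $U$--covariantly on $\cK$, and it commutes with $\pi(N)$. In particular $Y(w)$ acts on $\cK$, and Lemma \ref{trace} gives $\pi([x,x'])=e^{iY([x,x'])}$.

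Let $f^\natural$ be the average of $f$ over $C_\xi$. Separate and complete the algebraic tensor product $L^\infty(g)\otimes\cK$ for the form $\la f\otimes\psi,f'\otimes\psi'\ra=\la(f\bar f')^\natural\psi,\psi'\ra$. On the resulting space $\widehat\cK$, let $N$ act on the second factor, $U$ diagonally, and $L^\infty(g)$ and $C_\xi$ on the first factor. This is an admissible representation $\widehat\pi$, and its $C_\xi$--fixed part is $\pi$. The joint spectral measure of $(g,Z)$ is absolutely continuous with respect to the law of $(g,Y+\Gamma)$. Indeed, if a vector $\psi$ of $\pi\otimes\overline W_{\beta_2}$ has spectral density $D(Z)$ relative to $\nu$, then $f\otimes\psi$ has density $|f(g)|^2D(Z)$.

{\sl Step 2: making all operators commute.} By (\ref{split}), the operators
$$e^{iZ(x)}=\widehat\pi(x)\otimes\overline W_\beta(x_+)\otimes\overline W_\omega(gv),\qquad x\in\gn,$$
form a representation of the vector group $\gn$ that commutes with $g$. The notation extends the earlier $Z$. By Lemma \ref{inv}, the joint spectral measure of $(g,Z)$ has the null sets of an invariant probability measure. Its $(g,Z|_\gw)$--marginal is invariant and absolutely continuous with respect to the ergodic law of $(g,Y+\Gamma)$, so it equals that law. Lemma \ref{regress} now gives
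$$Z(v)=\la y,gv\ra+\Gamma'(v_1),$$
together with the conditional covariance $Q'$ of $\Gamma'$.

Conjugation by $\overline W_\omega(m')$, by $\overline W_\beta(x')$ with $x'\in\gn^+$, or by $\widehat\pi(x')$ fixes $g$. It adds to $Z(v)$, respectively,
$$-\omega(m',gv),\qquad-\beta(x_1',v_1),\qquad\omega(gv',gv)+\beta(v_1',v_1).$$
The forms given by $\beta$ involve finitely many positions, and $gv'$ involves finitely many columns of $g$. So (\ref{lln}) shows that these conjugations fix $Q'$ and add to $\la y,m\ra$, respectively,
\begin{equation}\label{shifts}
-\omega(m',m),\qquad0,\qquad\omega(gv',m).
\end{equation}

Since $\overline W_\beta\otimes\overline W_\omega$ is irreducible, the bounded functions of $Q'$ act on $\widehat\cK$ alone. They commute with $N$, $U$ and $g$. Let $C_\xi$ act also on the Fock space of $\overline W_\omega$. Then it fixes $Z$ and moves $g$ and $y$ together, so it fixes $\Gamma'$ and $Q'$. Thus the functions of $Q'$ preserve $\cK$ and are scalar there. As $L^\infty(g)\cK$ is total in $\widehat\cK$, the form $Q'$ is constant.

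{\sl Step 3: the representation $\sigma$.} Put $\sigma(m)=e^{i\la y,m\ra}\overline W_\omega(m)^{-1}$. By (\ref{shifts}) it commutes with $\overline W_\beta$ and $\overline W_\omega$, so it acts on $\widehat\cK$ alone. As $\sigma(m)\otimes\overline W_\omega(m)=e^{i\la y,m\ra}$, it is a tight $\omega$--representation. It commutes with $g$ and $U$. Since $y$ is independent of $g$, the operators $\sigma(\Pi_jgv)$ converge strongly to $\sigma(gv)=e^{i\la y,gv\ra}\overline W_\omega(gv)^{-1}$. Define $B$ on $\widehat\cK$ by
\begin{equation}\label{factor}
\widehat\pi(x)=e^{iY(w)}\,B(x)\,\sigma(gv).
\end{equation}
By (\ref{shifts}), $B$ commutes with $\sigma$ as well as with $g$. Also
$$B(x)\otimes\overline W_\beta(x_+)=e^{i\Gamma'(v_1)+i\Gamma(w_2)}.$$
So $B$ depends only on $x_+$, and it extends continuously to a $U$--covariant $\beta$--representation of the closure of $\gn^+$.

{\sl Step 4: the representation $B$.} Let $\gp$ be the sum of that closure and the Hilbert space of linear functionals of $g$. Extend $B$ to $\gp$ by exponentiating those functionals, and extend $\beta$ by zero. The variables $(\Gamma',\Gamma,g)$ form a Gaussian linear form on $\gp$ with a bounded invariant covariance $\widehat Q$.

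Let $\psi\in P_m\widehat\cK$. In the vector $\psi\otimes\Omega\otimes\Omega$, these variables have a $U^m$--invariant density with respect to their Gaussian law. The square root of the density is a $U^m$--fixed vector of a Fock space. So it depends only on the variables in $P_m\gp$, and these are independent of the variables in $(1-P_m)\gp$. Therefore
$$e^{\widehat Q(x)/2}\,e^{-q_\beta(x)/2}\la B(x)\psi,\psi\ra$$
depends only on $P_mx$. This is (\ref{markov}) for the form $\widehat Q-q_\beta$.

Let $Q$ be the restriction of that form to $\gn^+$. It vanishes on $\gb$ by Lemma \ref{trace}. Theorem \ref{svn} shows that $Q$ dominates $\beta$, so $p=(c,\cH,\xi,Q)$ is a parameter. It also shows that $\widehat\cK=L^2(g)\otimes\cF_Q\otimes\cT$, with $\sigma$ acting on $\cT$ and commuting with $U$. Split $\cT$ into $U$--isotypic components. By (\ref{factor}), $\widehat\pi=\bigoplus_\tau\widetilde\pi_{p,\sigma_\tau}\otimes\tau$. The irreducible subrepresentation $\pi$ embeds in one of the summands. \qed

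We now restore $L$ and combine Propositions \ref{hom} and \ref{embed}.

\begin{theorem}\label{main}
Let $G=N\rtimes K$ be the group of a classical system. Its irreducible admissible representations are exactly the
$$\pi_{p,\sigma}\otimes\tau,$$
where $p$ is a parameter, $\sigma$ is an irreducible little representation, and $\tau$ is an irreducible tame representation of $U$. Two of them are equivalent if and only if $(p,\sigma)\cong(p',\sigma')$ and $\tau\cong\tau'$.

The space of $K$--fixed vectors is zero unless $\tau$ is trivial, and then it is $\cK_\sigma^{C_p}$. A unit vector $s$ in it gives the spherical function
\begin{equation}\label{sph}
\varphi(x)=\int_Le^{-Q(\ell x_+)/2}\ \E\bigl[e^{iY(\ell w)}\la\sigma(g\ell v)s,s\ra\bigr]\,d\ell .
\end{equation}
\end{theorem}

\pf Irreducibility and the equivalences are in Proposition \ref{hom}. The degree zero part is $L^2(L;\cK_\sigma)^{C_p}$ if $\tau$ is trivial, and is zero otherwise. This gives the last assertions.

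Let $\pi$ be irreducible and admissible. Decompose its restriction to $N\rtimes U$ as a direct integral of irreducible representations $\pi_z$. The projections $P_m$ decompose too, so almost every $\pi_z$ is admissible. Since $L$ is compact, there is an isometric intertwining operator $J:\pi\to\int\Ind_{N\rtimes U}^G\pi_z\,d\mu(z)$. For each Borel set $D$ the operator $J^*1_DJ$ is a scalar, which we write as $\int_Dr\,d\mu$. So $\la J\psi(z),J\psi'(z)\ra=r(z)\la\psi,\psi'\ra$ almost everywhere, and $\pi$ embeds in $\Ind\pi_z$ for almost every $z$ with $r(z)>0$.

Apply Proposition \ref{embed} to such a $\pi_z$. Induction turns the model (\ref{model}) for $N\rtimes U$ into the model for $G$. So $\pi\subset\pi_{p,\widehat\sigma}\otimes\tau$ by (\ref{hat}). By Proposition \ref{hom}, the projection onto $\pi$ comes from the projection onto an irreducible little subrepresentation of $\widehat\sigma$. \qed

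\section{Systems with Bounded Derived Algebra}\label{s8}

Suppose that $\dim[\gn,\gn]<\infty$. This covers all the direct systems treated in \cite{W2}. Since $\gn^2$ has no nonzero finite dimensional submodule, $\gb=0$. Thus $\omega$ is supported on $\gv^0$ and $\beta=c([\cdot,\cdot])$. So $c$ and the reduced tensor $\xi$ are arbitrary, and the only condition on $Q$ is that it dominate $\beta$. Write $\gm=\gr\oplus\gs$, where $\gr=\ker\omega$ and $\gs\subset\gv^0$ is its orthogonal complement. Let $\cF(\gs)$ be the Fock representation of $\gs$. The group $C_p$ acts on it.

\begin{theorem}\label{bounded}
If $\dim[\gn,\gn]<\infty$, the irreducible admissible representations of $G$ correspond bijectively to the isomorphism classes of quadruples $(p,\eta,\rho,\tau)$. Here $p$ is a parameter, $\eta\in\gr$, $\rho$ is an irreducible representation of the stabilizer $C_{p,\eta}$, and $\tau$ is irreducible and tame. The little representation is
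$$\sigma=\Ind_{C_{p,\eta}}^{C_p}\bigl(e^{i\la\eta,\cdot\ra}\otimes\cF(\gs)\otimes\rho\bigr).$$
The representation is spherical exactly when $\tau$ is trivial and $\rho^*$ occurs in $\cF(\gs)$.
\end{theorem}

\pf A little representation restricts on $\gr$ to a representation with spectral measure carried by $\gr$. The orbits of the compact group $C_p$ on $\gr$ are countably separated. So in the irreducible case the measure is carried by one orbit $C_p\eta$. Now apply the imprimitivity theorem, and then the Stone--von Neumann theorem on the finite dimensional space $\gs$. Conversely, the displayed representations are tight and irreducible, and they determine $(\eta,\rho)$ up to conjugacy. The rest is Theorem \ref{main} and Frobenius reciprocity. \qed

If $\gv^0=0$, the spherical functions are therefore
$$\varphi(x)=\int_Le^{-Q(\ell x_+)/2}\ \E\,e^{iY(\ell w)+i\la\eta,g\ell v\ra}\,d\ell ,$$
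and the expectation is given in closed form by (\ref{det}). For a Heisenberg group with $L=1$, the Fock representation tensored with a tame representation is the case $\cH=0$, $Q=q_\beta$. The admissible constituents in \cite[\S5]{W2} are of this Fock type.

\section{Systems with Unbounded Derived Algebra}\label{s9}

The remaining series are rows 1, 5, 6, 8 and 9 of Vinberg's table, numbered as in \cite[\S9]{W2}; see also \cite{BR}. In each of them $A=\F$, $\gv=\gn^1=\F^\infty$ and $\gw=[\gn,\gn]$. We take $L=1$.
\begin{equation}\label{table}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
row&$\F$&$\gn^2$&$[v,v']_2$&$\theta$ in&$a_j$&$C_j$\\ \hline\hline
1&$\R$&skew--symmetric&$vv'^t-v'v^t$&$\{0\}$&$>0$&$U(d_j)$\\ \hline
5&$\C$&skew--symmetric&$vv'^t-v'v^t$&${\rm Im}\,\C$&$>0$&$Sp(d_j/2)$\\ \hline
6&$\C$&skew--symmetric&$vv'^t-v'v^t$&$\{0\}$&$>0$&$Sp(d_j/2)$\\ \hline
8&$\C$&skew--hermitian&$vv'^*-v'v^*$&${\rm Im}\,\C$&$\ne0$&$U(d_j)$\\ \hline
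9&$\H$&hermitian&$viv'^*-v'iv^*$&${\rm Im}\,\H$&$\ne0$&$Sp(d_j/2)$\\ \hline
\end{tabular}
\end{equation}
The $\gz^0$--component of $[v,v']$ is ${\rm Im}\,v^*v'$ in row 5, and is the $(j,k)$--part of $v^*v'$ in row 9. In the other rows $\gz^0=0$.

Here $\gb=\gn^2$, so $Q(x)=2b|v|^2$ for a real number $b$. Given $\xi$, the choice of $c$ is equivalent to the choice of $\beta(v,v')=\la v\theta,v'\ra$, with $\theta$ as in the table. Domination says that $b\ge|\theta|/4$.

The normal forms of compact operators split $\gm=\cH$ into finitely or countably many blocks $\gs_j$. They are labelled by distinct real numbers $a_j$, with the signs in the table. On $\gs_j$ the operator $|\omega|$ is a scalar $\alpha_j$, equal to a fixed multiple of $|a_j|$. Let $d_j$ be the dimension of $\gs_j$ for the complex structure $\omega/|\omega|$. It is any positive integer in rows 1 and 8, and any positive even integer in the other rows. The pairs $(a_j,d_j)$ classify $\xi$, and $C_p=\prod C_j$, where $C_j$ acts on $\gs_j=\C^{d_j}$ in the standard way. The Fock space of $\gs_j$ is $\cF_j=\bigoplus_k\cP_{j,k}$, graded by particle number. The $\cP_{j,k}$ are irreducible and inequivalent under $C_j$.

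\begin{theorem}\label{unbounded}
For each system of Table {\rm\ref{table}}, the irreducible admissible representations correspond bijectively to the following data:

{\rm(i)} an element $\theta$ as in the table and a number $b\ge|\theta|/4$;

{\rm(ii)} a finite or countable set of triples $(a_j,d_j,\rho_j)$, with the $a_j$ distinct and $\rho_j\in\widehat{C_j}$, such that $\rho_j=\cP_{j,k_j}^*$ for all but finitely many $j$, and $\sum|a_j|(d_j+k_j)<\infty$ over those $j$;

{\rm(iii)} an irreducible tame representation $\tau$.

\noindent The representation is spherical exactly when $\tau$ is trivial and every $\rho_j$ has the form $\cP_{j,k_j}^*$.
\end{theorem}

\pf Let $\sigma$ be an irreducible little representation. For each $j$ the Stone--von Neumann theorem gives $\cK_\sigma=\cF_j\otimes\cE_j$, with $C_p$ acting on both factors. The $C_j$--isotypic projections of $\cE_j$ commute with $\sigma(\gm)$ and $C_p$. So $\cE_j$ is a multiple of a single $\rho_j\in\widehat{C_j}$.

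A continuous representation of $\prod C_j$ has a nonzero vector fixed by all $C_j$ with $j>n$, for some $n$. For those $j$ we must have $\rho_j=\cP_{j,k_j}^*$, and the $C_j$--fixed unit vector $s_j\in\cF_j\otimes\rho_j$ is unique up to a phase. So $\sigma$ contains the infinite tensor product $\bigotimes(\cF_j\otimes\rho_j)$ formed along the $s_j$, and by irreducibility it equals that product. Each such product is irreducible and determines the $\rho_j$.

It remains to decide when the product extends to a tight representation of $\gm$. The coefficient of $s_j$ is the normalized trace on $\cP_{j,k_j}$. Dropping the index $j$, it is the Laguerre function
\begin{equation}\label{lag}
\Psi_k(m)=\tbinom{k+d-1}{k}^{-1}L_k^{(d-1)}(u)\,e^{-u/2},\qquad u=\tfrac12\alpha|m|^2 .
\end{equation}
The function $\Psi_k(m)e^{-u/2}$ is the Fourier transform of the probability density proportional to $|y|^{2k}e^{-|y|^2/2\alpha}$. So the reference vector has a product spectral measure, under which $|y_j|^2/2\alpha_j$ has the gamma law of shape $d_j+k_j$. Hence
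$$\E\exp\Bigl(-\sum_{j>n}|y_j|^2\Bigr)=\prod_{j>n}(1+2\alpha_j)^{-(d_j+k_j)} .$$
If $\sum\alpha_j(d_j+k_j)=\infty$, this vanishes and tightness fails. If the sum is finite, then $\omega$ is of trace class and $\E|y|^2<\infty$. The Weyl operators are then Sazonov continuous on the reference vector. The vectors with this property form a closed invariant subspace, so the product is tight.

Finally, a $C_p$--fixed vector exists exactly when every factor has one. Now apply Theorem \ref{main}. \qed

Row 9 also allows $L=U(1)$, acting by right multiplication. Then $C_p$ acquires the factor $L_\theta$, which acts on each $\gs_j$ by complex scalars. For large $j$, normalize its action on $\cF_j\otimes\rho_j$ so that it fixes $s_j$. This extends the tensor product to $C_p$. So the list is the same, with $\theta$ taken modulo $L$ and a character of $L_\theta$ added.

In rows 1 and 8 the group $N$ consists of the pairs $(v,z)$ with $v\in\F^\infty$ and $z^*=-z$. The product is $(v+v',\,z+z'+\frac12(vv'^*-v'v^*))$.

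\begin{corollary}
For $\F=\R$ and $\F=\C$, the positive definite spherical functions of this group are, without repetition,
$$
\varphi(v,z)=e^{t\tr z-b|v|^2}\prod_j\frac{\det(1-a_jz-\frac12|a_j|vv^*)^{k_j}}{\det(1-a_jz+\frac12|a_j|vv^*)^{k_j+d_j}} .
$$
Here $t\in\R$, $b\ge|t|/2$, the $a_j$ are distinct nonzero real numbers, $d_j\ge1$ and $k_j\ge0$ are integers, and $\sum|a_j|(d_j+k_j)<\infty$. If $\F=\R$, then $t=0$ and all $a_j>0$.
\end{corollary}

\pf Write the rows of $g$ as $\zeta^*$, where the $\zeta$ are independent standard complex Gaussian columns. For $\F=\R$, each $\zeta=(\gamma+i\gamma')/\sqrt2$ is formed from two real rows. Block $j$ has $d_j$ such columns. Since $\xi$ is of trace class, the constant in ${:}\la\xi,gz\ra{:}$ can be absorbed in $c$. We normalize the $a_j$ so that
$$iY(z)=t\tr z+\sum_ja_j\sum_\zeta\zeta^*z\zeta .$$
Then $|\theta|=2|t|$, and on block $j$ the variable $u$ of (\ref{lag}), evaluated at $gv$, is $|a_j|\sum_\zeta|\zeta^*v|^2$.

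The expectation in (\ref{sph}) is a product over the blocks. Fix one block, and put $D_\pm=\det(1-az\pm\frac12|a|vv^*)$. For $|r|<1$ and $\kappa=(1+r)/(1-r)$ we have $\sum_kr^kL_k^{(d-1)}(u)e^{-u/2}=(1-r)^{-d}e^{-\kappa u/2}$. Gaussian integration gives
$$\sum_kr^k\tbinom{k+d-1}{k}\,\E\bigl[e^{a\sum\zeta^*z\zeta}\,\Psi_k(gv)\bigr]=(1-r)^{-d}\det\bigl(1-az+\tfrac12\kappa|a|vv^*\bigr)^{-d}.$$
The determinant is affine in $\kappa$, because $vv^*$ has rank at most one. So the right side is $(D_+-rD_-)^{-d}$. Comparing coefficients of $r^k$, the block contributes $D_-^k/D_+^{k+d}$. \qed

\end{document}
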